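\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\renewcommand{\L}{\Lambda}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\RA}{\mathcal{R}\!\mathcal{A}}

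\begin{document}

\title[Ranks of Apparition on Tori]{Ranks of Apparition for Divisor
Divisibility Sequences on Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B39; Secondary: 11G25, 11N37}
\keywords{divisibility sequence, rank of apparition, Romanoff's theorem}

\begin{abstract}
Let $f$ be a Laurent polynomial in $N\ge2$ variables with integer
coefficients, and let $\RA_f(p)$ be the set of ranks of apparition of
the prime $p$ in its divisor divisibility sequence. Silverman stated
that $\sum_p\frac{\log p}{p}\sum_{\L\in\RA_f(p)}\|\L\|^{-s}$ converges
for all $s>0$. We show that this is false, and we find the optimal
exponent for the ranks of order $O(p)$. Their contribution converges
for every $f$ when $s>N-1$, and it diverges at $s=N-1$ whenever $f$
vanishes at a torsion point. For primitive $f$ the full series
converges when $s>N-\frac47$. For $f=1+X_1+\cdots+X_N$ with $N$ large,
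its abscissa of convergence is exactly $N-1$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $a\ge2$ be an integer. A prime $p\nmid a$ first appears in the
divisibility sequence $a^n-1$ at the index $r_p=\ord_p(a)$, the
multiplicative order of $a$ modulo $p$. Romanoff's theorem~\cite{Rom}
says that $r_p$ is seldom small. In the form given by Murty, Rosen,
and Silverman~\cite{MRS}, it reads
\[
  \sum_p\frac{\log p}{p}\cdot\frac{1}{r_p^{\e}}\le\frac{2}{\e}+O_a(1).
\]
Silverman~\cite{Sil} introduced divisibility sequences indexed by the
finite subgroups of a torus and considered the same sum for them.

\begin{definition}
Let $f\in\ZZ^{(N)}=\ZZ[X_1^{\pm1},\ldots,X_N^{\pm1}]$ be non-zero. The
\emph{divisor divisibility sequence} of $f$ assigns to a finite group
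$\L\subset\GG_m^N(\CC)$, of order $\|\L\|$, the non-zero integer
\[
  W_f(\L)=\prod_{\z\in\L,\ f(\z)\ne0}f(\z).
\]
A \emph{rank of apparition} for $p$ is a group $\L$ that is minimal,
under inclusion, subject to $p\mid W_f(\L)$. These groups form the set
$\RA_f(p)$. We put
\[
  Z_f(s)=\sum_p\frac{\log p}{p}\sum_{\L\in\RA_f(p)}\frac1{\|\L\|^s},
\]
and we write $Z_f(s;A)$ for the part of this series with
$\|\L\|\le Ap$.
\end{definition}

In the classical example we have $r_p<p$, so there the restriction
$\|\L\|\le Ap$ is vacuous for $A\ge1$.

The main analytic result of~\cite{Sil} is its Theorem~5, which asserts
that
\begin{equation}\label{eq:claim}
  Z_f(\e)\le(N+1)\e^{-1}+C_f\qquad\text{for all $\e>0$.}
\end{equation}
This cannot hold as stated.

\begin{example}\label{ex}
Let $f=X_1+X_2-2$. Then $W_f(\{1\})=1$. If $\z$ has prime order $p$,
then $f(\z)$ is non-zero and is congruent to $f(1,1)=0$ modulo a prime
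above $p$. So all $p+1$ groups of order $p$ lie in $\RA_f(p)$, and
$Z_f(s)=\infty$ for $s\le1$.
\end{example}

The gap is in the estimate for $D_f(x)$ in \cite[Section~7]{Sil},
where a prime is counted once, however many ranks it has. That
argument does prove~\eqref{eq:claim} with the inner sum replaced by
its largest term, so the density corollary in~\cite{Sil} is
unaffected. It leaves open the size of the sets $\RA_f(p)$, which is
the subject of this paper. From now on $N\ge2$.

Our first result shows that the failure is typical. By a \emph{coset}
we mean a translate of a subtorus, unless another subgroup is named.

\begin{theorem}\label{thm:lower}
Let $f\in\ZZ^{(N)}$ be non-zero.
\begin{enumerate}
\item[\upshape(a)] If $f$ vanishes at a torsion point of order $A$,
then $Z_f(s;A)$ diverges at $s=N-1$.
\item[\upshape(b)] If some component of $\{f=0\}$ over $\CC$ is not a
coset, then $Z_f(s)$ diverges at $s=\max\{N-2,\frac12\}$.
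\end{enumerate}
\end{theorem}

Our main result is the upper bound matching (a).

\begin{theorem}\label{thm:main}
Let $f\in\ZZ^{(N)}$ be non-zero and let $A\ge1$. Then $Z_f(s;A)$
converges for every $s>N-1$.
\end{theorem}

It follows from a mean value estimate,
Proposition~\ref{prop:mean}, which says that primes $p\gg T$ have on
average $T^{N-1+o(1)}$ or fewer ranks of order at most $T$. For the
full series we prove the following. We call $f$ \emph{primitive} if
its coefficients have no common prime factor.

\begin{theorem}\label{thm:full}
Let $f\in\ZZ^{(N)}$ be primitive.
\begin{enumerate}
\item[\upshape(a)] $Z_f(s)$ converges for every $s>N-\frac47$.
\item[\upshape(b)] There is an absolute constant $N_0$ such that if
$N\ge N_0$ and
\[
  f=X_1+\cdots+X_{N_0}+g(X_{N_0+1},\ldots,X_N),
\]
then $Z_f(s)$ converges for every $s>N-1$. In particular, for
$f=1+X_1+\cdots+X_N$ with $N\ge N_0$, the series $Z_f(s)$ converges if
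and only if $s>N-1$.
\end{enumerate}
\end{theorem}

Primitivity is needed here. For $f=2(X_1+X_2-2)$, every group of prime
order lies in $\RA_f(2)$, so $Z_f(s)$ diverges for $s<2$.

We have not proved that the full series converges for all $s>N-1$ and
all primitive $f$. In Section~\ref{sec:questions} we deduce this from
a hypothesis on the prime factors of cyclotomic values that does not
involve $f$.

The proof of Theorem~\ref{thm:main} runs as follows. Apart from an
easily counted family, a rank of order $n$ is generated by a zero of
$f$ over $\bar\FF_p$. There are $O(n^{N-1})$ such zeros, and we have
to save a factor $n$ on average. In Section~\ref{sec:subfield} we save
the part of $n$ that comes from a subfield of large prime index in the
field generated by the zero. In Section~\ref{sec:average} we show that
the subfield can be chosen so that, on average over $p$, the remaining
part of $n$ takes very few values.

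%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some Remarks on Earlier Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closest result that we know is due to Schefer~\cite{Sch}. For
fixed $p$, he shows that an irreducible hypersurface in $\GG_m^N$ over
$\bar\FF_p$ that is not a coset has $O(T^{N-1/N})$ points of order at
most $T$. For the inner sum in $Z_f(s)$ at a single prime, this leads
to the range $s>N-1/N$. Theorems~\ref{thm:main} and~\ref{thm:full}
improve this exponent for every $N\ge2$ and include the sum over $p$.
Schefer also proves a lower bound $\gg T^{N-1}$ for the number of
points, and he records Fink's conjecture that this is the true order
for the line $x+y=1$ in characteristic~$2$.

Lower bounds for the orders of individual points are given by
Voloch~\cite{Vol} and, for almost all $p$, by Chang, Kerr,
Shparlinski, and Zannier~\cite{CKSZ}. Short multiplicative relations,
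which we use in Section~\ref{sec:subfield}, are the main tool
in~\cite{Sch,Vol}. Writing such a relation as a polynomial in a Galois
automorphism is familiar from proofs of the Manin--Mumford
conjecture~\cite{PR}.

Garc\'{\i}a and Voloch~\cite{GV} for lines, and Corvaja and
Zannier~\cite{CZ} in general, bound the number of $n$-torsion points
on a plane curve that is not a coset. The bound in~\cite{CZ} is
$O(n^{2/3}+n^2/p)$, which saves nothing once $n\ge p$.
Section~\ref{sec:curves} uses a related construction, of the type
introduced by Stepanov and Bombieri~\cite{Bom}, in that range.
Section~\ref{sec:linear} adapts the sum-product arguments
of~\cite{BGK,BKT}; see Shkredov~\cite{Shk} for explicit estimates in
prime fields.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic Properties of Ranks of Apparition}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

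Throughout, $T\ge2$, the number $\e>0$ is small, and
\[
  R_f(p,T)=\#\bigl\{\L\in\RA_f(p):\|\L\|\le T\bigr\}.
\]
Implied constants may depend on $f$, $A$, and $\e$, or, in statements
about hypersurfaces, on the dimension, the degree, and $\e$.
\emph{They never depend on $p$.}

A Laurent polynomial has \emph{degree at most $\Delta$} if all of its
exponents lie in $[-\Delta,\Delta]$. We use two standard consequences
of B\'ezout's theorem, valid over any field, and call them the
\emph{grid bound}. First, a subvariety of $\GG_m^M$ of dimension $j$,
defined by equations of bounded degree, has $O(n^j)$ points in any
translate of $\mu_n^M$. Second, a non-zero Laurent polynomial of
degree at most $\Delta$ has $O_M(\Delta n^{M-1})$ zeros there.

Let $k=\bar\FF_p$, and fix a prime $\gP$ above $p$ in the ring of all
algebraic integers. Reduction modulo $\gP$, written with a bar, sends
roots of unity of $p$-power order to $1$. It identifies $\mu_n(\CC)$
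with $\mu_n(k)$ when $p\nmid n$. We have
\begin{equation}\label{eq:crit}
  p\mid W_f(\L)\quad\Longleftrightarrow\quad
  0\ne f(\z)\in\gP\ \text{ for some $\z\in\L$.}
\end{equation}
If $\L\in\RA_f(p)$, then by minimality any such $\z$ generates $\L$.

\begin{definition}
A hypersurface $V\subset\GG_m^M$ over $k$ is \emph{non-degenerate} if
it is irreducible and $\Stab(V)=\{\eta\in\GG_m^M(k):\eta V=V\}$ is
finite. We put $V[n]=V\cap\mu_n^M$. We let $c(V,T)$ be the number of
cyclic groups of order at most $T$ that have a generator on $V$.
\end{definition}

If $V$ has the irreducible equation $g$, then $\Stab(V)$ consists of
the points at which all monomials of $g$ take the same value. So when
it is finite, its order is bounded in terms of $M$ and the degree
of~$g$.

\begin{proposition}\label{prop:reduce}
There is an integer $e\ge1$, depending only on $f$, such that the
following hold for every $p$ with $\bar f\ne0$.
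\begin{enumerate}
\item[\upshape(a)] The number of $\L\in\RA_f(p)$ with $\|\L\|\le T$
and $p\mid\|\L\|$ is $O(T^{N-1}\log T)$.
\item[\upshape(b)] There are $O(1)$ non-degenerate hypersurfaces
$V\subset\GG_m^{M}$, with $2\le M=M(V)\le N$ and with equations of
degree $O(1)$ over $\FF_{p^e}$, such that
\[
  R_f(p,T)\ll T^{N-1+\e}+\sum_VT^{N-M(V)+\e}\,c(V,T).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write the generator in~\eqref{eq:crit} as $\z_0\z_1$, where $\z_0$
has order $n$ prime to $p$ and $\z_1$ has order $p^j>1$. Then
$f(\z_0)\in\gP$, so minimality forces $f(\z_0)=0$. By Galois
conjugation, $f$ vanishes at all $\varphi(n)$ generators of
$\langle\z_0\rangle$. The grid bound leaves $O(n^{N-1}/\varphi(n))$
choices for this group. There are at most $2p^{j(N-1)}$ choices for
$\langle\z_1\rangle$. Summing over $np^j\le T$ gives
$O\bigl(T^{N-1}\sum_{n\le T}1/\varphi(n)\bigr)$, as required.

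(b) Each remaining rank is generated by a zero of one of the $O(1)$
irreducible factors $g$ of $\bar f$ over $k$. Normalize $g$ so that
its lexicographically first term is $1$. Frobenius permutes the
normalized factors, so their coefficients lie in $\FF_{p^e}$ for a
fixed $e$. Their exponents lie in a fixed finite set.

Let $M$ be the rank of the lattice spanned by the exponents of $g$.
After one of finitely many automorphisms of $\GG_m^N$, the polynomial
$g$ involves only $X_1,\ldots,X_M$, and it defines a non-degenerate
$V\subset\GG_m^M$. A cyclic group of order $n'$ in $\GG_m^M$ is the
image of at most $n'n^{N-M}/\varphi(n)$ cyclic groups of order $n$ in
$\GG_m^N$. The sum of this over the multiples $n\le T$ of $n'$ is
$O(T^{N-M+\e})$. Finally, if $M=1$, then $V$ is a point and
$c(V,T)\le1$.
\end{proof}

Very large primes are harmless.

\begin{lemma}\label{lem:dyadic}
Let $s_0\ge N-1$, and suppose that for every $\e>0$ and all large $T$
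we have
\[
  \sum_{p\le T^2}\frac{\log p}{p}R_f(p,T)\ll T^{s_0+\e}.
\]
Then $Z_f(s)$ converges for $s>s_0$. To draw the same conclusion for
$Z_f(s;A)$, it suffices to sum over $T/2A\le p\le T^2$.
\end{lemma}

\begin{proof}
There are $O(T^{N+\e})$ cyclic groups $\L$ of order at most $T$. Each
has $\log|W_f(\L)|\ll T$, so the sum of $(\log p)/p$ over the prime
factors $p>T^2$ of $W_f(\L)$ is $O(1/T)$. Hence the primes $p>T^2$ add
$O(T^{N-1+\e})$ to the displayed sum. Now split the series into the
ranges $T/2<\|\L\|\le T$, with $T$ a power of $2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divergence of the Series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~$\ref{thm:lower}$]
(a) Let $\z_0$ be a torsion zero of $f$ of least order $n_0\le A$. Put
$\L_0=\langle\z_0\rangle$, and let $p\nmid n_0W_f(\L_0)$ be large.
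There are at least $p^{N-1}$ groups $\L_1$ of order $p$. By the grid
bound, $f$ vanishes on all of $\z_0\L_1$ for only $O(p^{N-2})$ of
them. For each of the others,~\eqref{eq:crit} gives
$p\mid W_f(\L_0\L_1)$.

A proper subgroup of $\L_0\L_1$ lies in $\L_0$, or in $\L'\L_1$ for
some $\L'\subsetneq\L_0$. If $\z'\in\L'$, then $f(\z')\ne0$ by the
choice of $\z_0$. So $f(\z')$ is a factor of $W_f(\L_0)$ and is not in
$\gP$. Since $f(\z'\xi)\equiv f(\z')\pmod{\gP}$ for $\xi\in\L_1$, we
conclude that $\L_0\L_1\in\RA_f(p)$. Thus every large $p$ has at least
$\frac12p^{N-1}$ ranks of order $n_0p$, and $\sum(\log p)/p$ diverges.

(b) Put $s_0=\max\{N-2,\frac12\}$. By (a), we may assume that $f$ has
no torsion zero. Let $p$ be a large prime that splits completely in a
field of definition of the given component. Its reduction $V$ is a
geometrically irreducible hypersurface over $\FF_p$ and is not a
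coset. By Lang--Weil~\cite{LW}, $\#V(\FF_p)\ge\frac12p^{N-1}$. For each
$P\in V(\FF_p)$, the group $\langle P\rangle$ contains some
$\L\in\RA_f(p)$, by~\eqref{eq:crit}.

Fix $\L$, of order $m$, and fix its index $j$ in $\langle P\rangle$.
Then $P^j\in\L$, so $P$ lies in one of $m$ translates of $\mu_j^N$.
This allows $O(mj^{N-1})$ points $P$. If $N=2$, the pigeonhole
principle gives a non-constant monomial of degree at most $\sqrt m$
that equals $1$ on $\L$, and B\'ezout's theorem allows only
$O(j\sqrt m)$ points. In both cases the count is
$O\bigl((jm)^{N-1}m^{-s_0}\bigr)$. Summing over the divisors $jm$ of
$p-1$, we get
\[
  p^{N-1}\ll p^{N-1}(\log\log p)\sum_{\L\in\RA_f(p)}\|\L\|^{-s_0}.
\]
Our primes have positive density, so $Z_f(s_0)=\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points of Given Order and Subfields}\label{sec:subfield}
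%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next two, $V\subset\GG_m^M$ is a
non-degenerate hypersurface with $M\ge2$. It has an equation $g$ of
degree at most $\Delta$ over a finite field $\FF_Q\subset k$. The
integer $n$ is prime to $p$.

\begin{proposition}\label{prop:subfield}
There is an $r_0=r_0(M,\Delta,\e)$ with the following property. Let
$d=\ord_n(Q)$, let $r>r_0$ be a prime dividing $d$, and put
\[
  y=n/\gcd(n,Q^{d/r}-1).
\]
Then $V$ has $O(r\,n^{M-2}y^{1+\e})$ points of exact order $n$.
\end{proposition}

\begin{proof}
Put $h=Q^{d/r}$ and $m=n/y$. The automorphism $\sigma(z)=z^h$ of $k$
fixes $g$ and $\mu_m$, and $\sigma^r$ fixes $\mu_n$.

We first check that for $r_0$ large, every $\z$ of exact order $n$
satisfies
\begin{equation}\label{eq:notstab}
  \sigma(\z)/\z\notin\Stab(V).
\end{equation}
Otherwise $n\mid B(h-1)$, where $B=\#\Stab(V)$. At most $B$ residue
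classes modulo $n$ have this property, and all powers of $h$ have it.
But $h$ has order $r$ modulo $n$, so it suffices to take $r_0\ge B$.

Next we find a short relation. Let $J=\lceil1/\e\rceil$ and take
$r_0\ge J$. By the pigeonhole principle there is a non-zero
$b\in\ZZ[S]$, of degree less than $J$ and with coefficients at most
$y^{1/J}$ in absolute value, such that $y\mid b(h)$. Put
\[
  a(S)=(S-1)b(S)=\sum_{j=0}^Ja_jS^j .
\]
Then $n\mid a(h)$ and $|a_j|\le2y^{\e}$. Since $\deg b<r-1$, the
polynomial $b$ is prime to the $r$'th cyclotomic polynomial. Hence
there is an integer $L\ge1$ with
\begin{equation}\label{eq:ideal}
  L(S-1)\in\bigl(a(S),\,S^r-1\bigr)\subset\ZZ[S].
\end{equation}

A substitution $X_i\mapsto X_iX_M^{c_i}$ for $i<M$, with bounded
$c_i$, makes the exponents of $X_M$ in the monomials of $g$ distinct.
So we may assume that $g=g(t,Z)$, with $t=(t_1,\ldots,t_{M-1})$, is a
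monic polynomial in $Z$ whose constant term is a unit of
$k[t^{\pm1}]$. Let $\Ocal$ be the integral closure of $k[t^{\pm1}]$ in
an algebraic closure of $k(t)$.

Fix a representative $u$ of one of the $y^{M-1}$ classes of
$\mu_n^{M-1}$ modulo $\mu_m^{M-1}$, and put
\[
  g_i(t,Z)=g\bigl(\sigma^i(u)t,Z\bigr)\qquad\text{for $i\in\ZZ/r\ZZ$.}
\]
The roots of each $g_i$ are units of $\Ocal$. Let $\z=(u\tau,z)$ be a
point of $V$ of exact order $n$, with $\tau\in\mu_m^{M-1}$. Since
$\sigma$ fixes $\tau$, we have $g_i(\tau,\sigma^iz)=0$. Extend
$t\mapsto\tau$ to a $k$-algebra homomorphism $\psi:\Ocal\to k$. Then
$g_i$ has a root $z_i\in\Ocal^*$ with $\psi(z_i)=\sigma^iz$. The units
\[
  w_i=\prod_{j=0}^Jz_{i+j}^{a_j}
  \qquad\text{satisfy}\qquad
  \psi(w_i)=\sigma^i\bigl(z^{a(h)}\bigr)=1.
\]

We claim that some $w_i$ is different from $1$. If not, the group
homomorphism $\ZZ[S]/(S^r-1)\to\Ocal^*$ sending $S^i$ to $z_i$ kills
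every multiple of $a(S)$. Then~\eqref{eq:ideal} gives $(z_1/z_0)^L=1$.
So $z_1/z_0$ lies in $k$, and it equals its image $\sigma(z)/z$ under
$\psi$. Now $(ut,z_0)$ is a generic point of $V$, and its translate by
$\sigma(\z)/\z$ is the point $(\sigma(u)t,z_1)$ of $V$. This
contradicts~\eqref{eq:notstab} and proves the claim.

For each $i$, consider the polynomial
\[
  \prod_{v_0,\ldots,v_J}\bigl(Y+v_0^{a_0}\cdots v_J^{a_J}-1\bigr),
\]
where $v_j$ runs over the roots of $g_{i+j}$, with multiplicity. It
has $O(1)$ factors and is symmetric in each set of roots. Its
coefficients are therefore Laurent polynomials in $t$ of degree
$O(y^\e)$. Let $F_i(t)$ be the lowest non-zero coefficient. It is the
product of those $v_0^{a_0}\cdots v_J^{a_J}-1$ that are non-zero, and
it does not depend on $\tau$ or $z$.

If $w_i\ne1$, then $w_i-1$ divides $F_i$ in $\Ocal$, so $F_i(\tau)=0$.
Thus $\tau$ is a zero of one of $r$ non-zero Laurent polynomials of
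degree $O(y^\e)$. The grid bound leaves $O(ry^\e m^{M-2})$ choices for
$\tau$, and each gives $O(1)$ choices for $z$. Summing over $u$
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging over the Primes}\label{sec:average}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:main} is a consequence of the following estimate.

\begin{proposition}\label{prop:mean}
For all $P,T\ge2$ we have
\[
  \sum_{p\le P,\ \bar f\ne0}R_f(p,T)\ll(P+T)\,T^{N-1+\e}.
\]
\end{proposition}

To prove it, we must choose the prime $r$ in
Proposition~\ref{prop:subfield}. We fix $\e$ and $T$, and one value of
$r_0$ that serves for all hypersurfaces in
Proposition~\ref{prop:reduce}.

\begin{definition}
For $d\le T$, let $d^*$ be the largest divisor of $d$ whose prime
factors $r$ all satisfy $r_0<r\le T^\e$, and put
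\[
  \Ecal(d)=\bigl\{j\mid d:\gcd(j,d^*)\ge(d^*)^\e\bigr\}.
\]
For an integer $a$, let $\Hcal(a,d)$ be the set of $n\le T$, prime to
$a$, such that $\ord_\pi(a)\in\Ecal(d)$ for every prime power
$\pi\,\|\,n$. In particular, $1\in\Hcal(a,d)$.

For $n\le T$ and $d=\ord_n(Q)$, let $n^\sharp$ be the product of the
prime powers $\pi\,\|\,n$ with $\ord_\pi(Q)\in\Ecal(d)$. Thus
$n^\sharp\in\Hcal(Q,d)$.
\end{definition}

\begin{lemma}\label{lem:sharp}
For $n\le T$, the hypersurface $V$ has $O(T^{M-2+3\e}n^\sharp)$ points
of exact order $n$.
\end{lemma}

\begin{proof}
Let $d=\ord_n(Q)$. If $d^*=1$, then $n^\sharp=n$ and the grid bound
suffices. Otherwise, for each prime $r\mid d^*$ with $r^\nu\,\|\,d$,
put
\[
  w_r=\frac{\log r^\nu}{\log d^*},\qquad
  y_r=\frac{n}{\gcd(n,Q^{d/r}-1)} .
\]
The weights $w_r$ have sum $1$. Let $\pi\,\|\,n$ and $j=\ord_\pi(Q)$.
Then $\pi$ divides $Q^{d/r}-1$ unless $r^\nu\mid j$. The primes $r$
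with $r^\nu\mid j$ have total weight at most
$\log\gcd(j,d^*)/\log d^*$, which is less than $\e$ if
$j\notin\Ecal(d)$. Hence $\prod_ry_r^{w_r}\le n^\sharp n^\e$. So some
$r$ has $y_r\le n^\sharp T^\e$, and we apply
Proposition~\ref{prop:subfield} with this $r\le T^\e$.
\end{proof}

\begin{lemma}\label{lem:thin}
The following hold uniformly for $d\le T$.
\begin{enumerate}
\item[\upshape(a)] For each $\delta>0$ we have
$\sum_{j\in\Ecal(d)}j^{-\delta}\ll_\delta1$.
\item[\upshape(b)] $\sum_{p\le P}\#\Hcal(p^e,d)\ll(P+T)T^\e$.
\item[\upshape(c)] If $p\le T^2$, then
$\sum_{n\in\Hcal(p^e,d)}n^{-1/2}\ll T^{2\e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $j=j_0j_1j_2$, where $j_0$ is composed of the primes up to
$r_0$ and $j_1=\gcd(j,d^*)$. The sum of $j_0^{-\delta}$ is bounded by
a finite Euler product. Since $j_1\ge(d^*)^\e$, the sum of
$j_1^{-\delta}$ is at most $(d^*)^{-\e\delta}$ times the number of
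divisors of $d^*$, and this is $O(1)$. Finally, $d$ has at most $1/\e$
prime factors exceeding $T^\e$, so there are at most $2^{1/\e}$
choices for $j_2$.

(b) Let $\rho(n)$ be the number of $a\in(\ZZ/n\ZZ)^*$ such that
$\ord_\pi(a^e)\in\Ecal(d)$ for all $\pi\,\|\,n$. This function is
multiplicative. By Rankin's trick, our sum is at most
\[
  \sum_{n\le T}\rho(n)\Bigl(\frac Pn+1\Bigr)
  \le(P+T)\,T^\e\exp\Bigl(\sum_\pi\frac{\rho(\pi)}{\pi^{1+\e}}\Bigr).
\]
The equation $\ord_\pi(a^e)=j$ has at most $2ej$ solutions, and it has
none unless $j\mid\varphi(\pi)$. A given integer equals $\varphi(\pi)$
for at most one prime and at most one higher prime power. Hence
\[
  \sum_\pi\frac{\rho(\pi)}{\pi^{1+\e}}
  \le\sum_{j\in\Ecal(d)}\sum_{i\ge1}\frac{4ej}{(ij)^{1+\e}}
  \ll\sum_{j\in\Ecal(d)}j^{-\e}\ll1.
\]

(c) Put $Q=p^e$. The sum is at most
$T^\e\exp\bigl(\sum\pi^{-1/2-\e}\bigr)$, where $\pi$ runs over the
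prime powers with $\ord_\pi(Q)\in\Ecal(d)$. Those that are not prime
contribute $O(1)$. The primes with $\ord_\pi(Q)=j$ divide $Q^j-1$, so
there are at most $j\log_2Q$ of them. They are all congruent to $1$
modulo $j$, so they contribute at most
\[
  \sum_{i\le j\log_2Q}(ij)^{-1/2-\e}\le2j^{-\e}\sqrt{\log_2Q}.
\]
By (a), the sum in the exponential is $O(\sqrt{\log T})$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:mean}$]
Let $V$ be one of the hypersurfaces in
Proposition~\ref{prop:reduce}, and put $Q=p^e$. If a cyclic group of
order $n$ has a generator $\z$ on $V$, then it has at least
$\ord_n(Q)$ of them, namely the points $\z^{Q^i}$. By
Lemma~\ref{lem:sharp},
\[
  c(V,T)\ll T^{M-2+3\e}\sum_{n\le T}\frac{n^\sharp}{\ord_n(Q)}
  \le T^{M-1+3\e}\sum_{d\le T}\frac{\#\Hcal(Q,d)}{d},
\]
since a given value of $n^\sharp$ has at most $T/n^\sharp$ multiples
$n\le T$. Therefore
\begin{equation}\label{eq:master}
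  R_f(p,T)\ll T^{N-1+4\e}\sum_{d\le T}\frac{\#\Hcal(p^e,d)}{d}.
\end{equation}
Sum over $p$ using Lemma~\ref{lem:thin}(b), and rename $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Splitting the primes into dyadic intervals, we deduce from
Proposition~\ref{prop:mean} that for $1\le P\le T$,
\begin{equation}\label{eq:tail}
  \sum_{P\le p\le T^2,\ \bar f\ne0}\frac{\log p}{p}R_f(p,T)
  \ll\frac{T^{N+\e}}{P}.
\end{equation}
Take $P=T/2A$. For large $T$ the condition $\bar f\ne0$ is then
automatic, and Lemma~\ref{lem:dyadic} applies with $s_0=N-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ranks of Apparition of Arbitrary Order}\label{sec:curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For primitive $f$, the estimate~\eqref{eq:master} and
Lemma~\ref{lem:thin}(c) already show that $Z_f(s)$ converges for
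$s>N-\frac12$. To go further we need a second bound at the small
primes.

\begin{proposition}\label{prop:small}
Let $q$ be a power of $p$ with $p\le q\le T$. There are numbers
$\beta(n)\ge0$ with $\sum_{n\le T}\beta(n)\ll T^{1+\e}$ such that
\[
  \#V[n]\ll T^{M-2}\bigl(Tq^{-1/3}+q+\beta(n)\bigr)
  \qquad\text{for $n\le T$.}
\]
\end{proposition}

The proof uses the following lemma on curves.

\begin{lemma}\label{lem:curve}
Let $C\subset\GG_m^2$ be a non-degenerate curve of bounded degree. Let
$\lambda$ be the least value of $\max\{|a|,|b|\}$ over the non-zero
pairs $(a,b)\in\ZZ^2$ with $a\equiv bn\pmod q$. Then
$\#C[n]\ll n/\lambda+q$.
\end{lemma}

\begin{proof}
We work on the smooth projective model of $C$, whose genus $\gamma$ is
bounded. Let $K=k(C)$, and let $v$ be the valuation at a zero or pole
of one of the coordinates $x_1,x_2$. After a bounded monomial change
of coordinates, we have $v(x_1)=\alpha_1>0$ and $v(x_2)=0$. Let $c$ be
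the value of $x_2$ at this place. Since $x_2$ is not constant,
$\alpha_2=v(x_2-c)$ is finite, and it equals $v(x_2^n-c^n)$. Both
$\alpha_1$ and $\alpha_2$ are bounded.

Let $D$ be a bounded multiple of the sum of all zeros and poles of
$x_1$ and $x_2$. By Riemann--Roch, we may choose it so that
$\deg D\ge2\gamma$, and so that $L(D)$ contains $x_1^{\pm1}$,
$x_2^{\pm1}$, and a function $\tau$ with $v(\tau)=1$.

The lattice of pairs $(j,l)$ with $q\mid nj+l$ has first minimum
$\lambda$, so its second minimum is at most $q/\lambda$. Hence every
class modulo $q$ has the form $nj+l$ with $0\le j,l\le2q/\lambda$. For
such $j,l$ and for $0\le i<\alpha_1\alpha_2$, we have
\[
  v\bigl(\tau^ix_1^{\alpha_2nj}(x_2^n-c^n)^{\alpha_1l}\bigr)
  =i+\alpha_1\alpha_2(nj+l).
\]
These values cover all classes modulo $q$. Since $[K:K^q]=q$, these
functions span $K$ over $K^q$. Expanding them, we find a basis of $K$
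over $K^q$ consisting of functions $\tau^ix_1^{nj}x_2^{nl}$ with
$0\le i\ll1$ and $0\le j,l\ll q/\lambda$.

Replace $nj$ and $nl$ by their least non-negative residues modulo $q$.
This gives a basis $\theta_1,\ldots,\theta_q$ lying in $L(c_1qD)$, for
a bounded integer $c_1\ge1$. Let $\Sigma$ be the set of places at
which $x_1^n=x_2^n=1$, so that $\#C[n]\le\#\Sigma\le n\deg D$. On
$\Sigma$, each $\theta_\nu$ agrees with a function
\begin{equation}\label{eq:agree}
  \tau^i\bigl(x_1^{-j'}x_2^{-l'}\bigr)^q
  \qquad\text{with $0\le j',l'\ll n/\lambda$.}
\end{equation}

Put $B=\lceil n/q\rceil$, and consider the $k$-vector spaces
\[
  U'=\bigoplus_{\nu=1}^q\theta_\nu L(BD)^q
  \ \subset\ U=L\bigl((B+c_1)qD\bigr),
\]
where $L(BD)^q$ is the space of $q$'th powers. By Riemann--Roch, the
evaluation map $U\to k^\Sigma$ is onto, and
$\dim U'\ge q(B\deg D-\gamma)$. So $U'$ has codimension $O(q)$ in $U$.
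By~\eqref{eq:agree}, the image of $U'$ lies in the image of
$\sum_{i<\alpha_1\alpha_2}\tau^iL(B'D)^q$ for some $B'\ll n/\lambda+1$.
Hence $\#\Sigma\ll n/\lambda+q$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:small}$]
First let $V=C$ be a curve. By Lemma~\ref{lem:curve} we may assume
that $\lambda<q^{1/3}$. Let $(a,b)$ attain the minimum $\lambda$. Then
$ab\ne0$, and we write $bn=a+cq$. If $c=0$, then $n\le q$ and the grid
bound suffices. Otherwise
\[
  0<|ac|\le2T\lambda^2/q\le2Tq^{-1/3}.
\]

Let $[a]$ denote the $a$'th power map. The curve $[q]C$ is a Frobenius
twist of $C$, so $[-cq]C$ has an equation $F$ of degree $O(|c|)$. Each
$P\in C[n]$ satisfies $P^a=P^{-cq}$, and hence $F(P^a)=0$. If
$[a]C\ne[-cq]C$, then B\'ezout's theorem gives $\#C[n]\ll|ac|$, which
is enough.

Suppose that $[a]C=[-cq]C$. Write $a=\pm a'p^i$ and $cq=\pm c'p^j$,
with $a',c'$ positive and prime to $p$. The map $[a']:C\to[a']C$ has
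degree $s_1=\#(\Stab(C)\cap\mu_{a'}^2)\ll1$. So the degree of $x_1$ on
$[a]C$ is $a'/s_1$ times its degree on $C$. The same computation for
$[-cq]C$ gives $a'/s_1=c'/s_2$ with $s_2\ll1$. Therefore
\[
  s_1bn=a'\kappa,\qquad\text{where }\kappa=\pm s_1p^i\pm s_2p^j\ne0
  \text{ and }p^i,p^j\le2T^2.
\]
There are $O(\log^2T)$ integers $\kappa$ of this form, and this list
does not depend on $C$. Define
\[
  \beta(n)=\sum_\kappa\ \sum_{a'\le T,\ n\mid a'\kappa}\frac{T}{a'}.
\]
The divisor bound gives $\sum_n\beta(n)\ll T^{1+\e}$. In the present
case $a'\le\lambda$, so $n/\lambda\le\beta(n)$, and
Lemma~\ref{lem:curve} completes the proof for curves.

For $M\ge3$, slice $V$ by fixing $X_3,\ldots,X_M$ in $\mu_n$. Consider
a point $P$ that lies on no non-degenerate curve component of its
slice. Then $PH\subset V$, where $H$ belongs to a bounded list of
one-dimensional subtori. For each $H$ this condition is given by
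equations of bounded degree. It defines a proper subvariety of $V$,
because $\Stab(V)$ is finite. So there are $O(n^{M-2})$ such points in
$V[n]$. All other points lie on $O(n^{M-2})$ non-degenerate plane
curves of bounded degree, to which the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:full}$\textup{(a)}]
Let $p\le T^{6/7}$, and let $q$ be the largest power of $p$ not
exceeding $T^{6/7}$. Then $q>T^{3/7}$, so
$Tq^{-1/3}+q\le2T^{6/7}$. We combine Lemma~\ref{lem:sharp} with
Proposition~\ref{prop:small}, using
$\min\{x,x'+\beta\}\le\sqrt{xx'}+\beta$. This shows that the number of
points of $V$ of exact order $n\le T$ is
\[
  \ll T^{M-2+2\e}\bigl(T^{3/7}\sqrt{n^\sharp}+\beta(n)\bigr).
\]
Summing as in the proof of Proposition~\ref{prop:mean} and using
Lemma~\ref{lem:thin}(c), we get
\begin{align*}
  c(V,T)&\ll T^{M-1+3\e}
   +T^{M-4/7+2\e}\sum_{d\le T}\frac1d\sum_{n\in\Hcal(p^e,d)}n^{-1/2}\\
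  &\ll T^{M-4/7+5\e}.
\end{align*}
Thus $R_f(p,T)\ll T^{N-4/7+6\e}$ for $p\le T^{6/7}$. The primes
between $T^{6/7}$ and $T^2$ contribute $O(T^{N-6/7+\e})$,
by~\eqref{eq:tail}. Now apply Lemma~\ref{lem:dyadic}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials with Many Linear Terms}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use three standard facts about finite non-empty subsets of an
abelian group; see \cite[Chapters~2 and~6]{TV}. Here $K\ge2$.
\begin{itemize}
\item (Ruzsa) $|U|\,|U_1-U_2|\le|U_1-U|\,|U-U_2|$.
\item (Pl\"unnecke--Ruzsa) If $|\Bcal-U|\le K|\Bcal|$, then
$|2U-2U|\le K^4|\Bcal|$.
\item (Balog--Szemer\'edi--Gowers) If $a_1+a_2=a_3+a_4$ has at least
$|\Acal|^3/K$ solutions in $\Acal$, then some $\Bcal\subset\Acal$ has
$|\Bcal|\ge K^{-O(1)}|\Acal|$ and $|\Bcal-\Bcal|\le K^{O(1)}|\Bcal|$.
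\end{itemize}

\begin{lemma}\label{lem:flat}
There is an absolute constant $N_0\ge4$ such that for every prime $p$
and every $n\ge N_0$ prime to $p$, one of the following holds.
\begin{enumerate}
\item[\upshape(i)] Each element of $k$ is a sum of $N_0$ elements of
$\mu_n$ in at most $n^{N_0-2}$ ordered ways.
\item[\upshape(ii)] Some power $q$ of $p$ satisfies
$p\le q\le(n+1)^8$ and $\gcd(n,q-1)\ge n^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a large integer, and put $N_0=2^{J+1}$ and
$K=n^{1/J}\ge2$. The exponents in $K^{O(1)}$ below are absolute and
independent of $J$. Let $\nu_j$ be the $2^j$-fold additive convolution
of the uniform probability measure on $\mu_n$. Then
$\|\nu_0\|_2^2=1/n$. If (i) fails, then
$\|\nu_J\|_2^2\ge\|\nu_{J+1}\|_\infty>n^{-2}$. So some $\nu=\nu_j$
satisfies
\[
  \|\nu*\nu\|_2^2\ge\rho/K,\qquad\text{where }
  \rho=\|\nu\|_2^2\in[n^{-2},n^{-1}].
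\]

Let $\Acal=\{x:\rho/(64K)\le\nu(x)\le64K\rho\}$, and let $\nu'$ be the
restriction of $\nu$ to $\Acal$. The part of $\nu$ above this range
has $\ell^1$-norm at most $1/(64K)$. The part below it has
$\ell^2$-norm at most $\frac18\sqrt{\rho/K}$. Young's inequality gives
$\|\nu'*\nu'\|_2\ge\frac12\sqrt{\rho/K}$. So $a_1+a_2=a_3+a_4$ has at
least $K^{-O(1)}\rho^{-3}$ solutions in $\Acal$, while
$|\Acal|\le64K/\rho$. We obtain a set $\Bcal\subset\Acal$ with
\[
  |\Bcal|\ge K^{-O(1)}|\Acal|,\quad
  |\Bcal-\Bcal|\le K^{O(1)}|\Bcal|,\quad
  K^{-O(1)}n\le|\Bcal|\le K^{O(1)}n^2.
\]
The set $\Acal$ is stable under multiplication by $\mu_n$, so
Cauchy--Schwarz gives
$\sum_{\xi\in\mu_n}|\Bcal\cap\xi\Bcal|\ge n|\Bcal|^2/|\Acal|$. Hence
\[
  S_0=\bigl\{\xi\in\mu_n:
     |\Bcal\cap\xi\Bcal|\ge|\Bcal|^2/(2|\Acal|)\bigr\}
\]
contains $1$ and has at least $K^{-O(1)}n$ elements.

Call $\xi\in k$ \emph{$C$-tame} if
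$|\Bcal-\xi\Bcal|\le K^C|\Bcal|$. Ruzsa's inequality with
$U=\Bcal\cap\xi\Bcal$ shows that the elements of $S_0$ are
$O(1)$-tame. Let $\xi,\xi'\ne0$ be $C$-tame, with $C\ge1$. Then
$1/\xi$ is $C$-tame, and $\xi\xi'$ is $2C$-tame by Ruzsa's inequality
with $U=\xi\Bcal$. Also $\xi\pm\xi'$ is $O(C)$-tame, by the
Pl\"unnecke--Ruzsa inequality with
$U=\Bcal\cup\xi\Bcal\cup\xi'\Bcal$.

If $\xi$ is $C$-tame and $2K^C\le|\Bcal|$, then
$b_1-\xi b_2=b_3-\xi b_4$ has at least $|\Bcal|^3/(2K^C)$ solutions in
$\Bcal$ with $b_2\ne b_4$, by Cauchy--Schwarz. Each solution
determines $\xi$. So there are at most $K^{C+O(1)}n^2$ elements that
are $C$-tame.

For a finite set $S\subset k$ containing $0$ and $1$, let $\Qcal(S)$
be the set of quotients $(s_1-s_2)/(s_3-s_4)$ with $s_i\in S$ and
$s_3\ne s_4$. If $\Qcal(S)$ is not a field, then some sum or product
$\xi$ of two of its elements lies outside it. In that case
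$S'=S+\xi S$ contains $S$ and has $|S|^2$ elements.

Start with $S=S_0\cup\{0\}$. If this step could be taken twice, we
would obtain $K^{-O(1)}n^4$ elements that are $O(1)$-tame. That is
impossible when $J$ is large. So $\Qcal(S)$ or $\Qcal(S')$ is a field
$\FF_q$. It contains $S_0$ and has at most $(n+1)^8$ elements. For
large $J$ we have $|S_0|\ge n^{2/3}$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:full}$\textup{(b)}]
Let $V=\{\bar f=0\}$, and let $N_0\le n\le T$ be prime to $p$. In case
(i) of Lemma~\ref{lem:flat} we have $\#V[n]\le n^{N-2}$.

In case (ii), put $m=\gcd(n,q-1)$ and $a=n/m\le T^{1/3}$. Fix the last
$N-N_0$ coordinates. Write the others as $u_i\tau_i$, where
$\tau_i\in\mu_m=\mu_n\cap\FF_q$ and $u_i$ belongs to a fixed set of
representatives for $\mu_n/\mu_m$. If all $u_i$ are equal, there are
at most $m^{N_0-1}$ solutions $(\tau_i)$. Otherwise two of the $u_i$
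are linearly independent over $\FF_q$, and the corresponding $\tau_i$
are determined by the others. Thus
\[
  \#V[n]\le n^{N-N_0}\bigl(am^{N_0-1}+a^{N_0}m^{N_0-2}\bigr)
  \le T^{N-1}a^{-2}+T^{N-2}a^2 .
\]
For given $a$ there are $O(T^\e)$ such $n$, since $m$ divides one of
$O(\log T)$ integers $q-1\le(T+1)^8$. Summing over $a\le T^{1/3}$
gives $\sum_{n\le T}\#V[n]\ll T^{N-1+\e}$.

Together with Proposition~\ref{prop:reduce}(a), this shows that
$R_f(p,T)\ll T^{N-1+\e}$ for all $p$, and Lemma~\ref{lem:dyadic}
applies. Finally, $1+X_1+\cdots+X_N$ vanishes at
$(\omega,\ldots,\omega^N)$ when $\omega$ has order $N+1$. So the last
assertion follows from Theorem~\ref{thm:lower}(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Questions}\label{sec:questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}[\textbf{The Full Series}]
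Does $Z_f(s)$ converge for all $s>N-1$ and every primitive $f$?
\end{question}

The sum in~\eqref{eq:master} concerns only the factorizations of the
numbers $Q^d-1$, and this gives a conditional answer. We write
$\Phi_j$ for the $j$'th cyclotomic polynomial.

\begin{proposition}
Suppose that for every $\delta>0$, the number of prime factors of
$\Phi_j(a)$ is $O_\delta(j^\delta\log a)$, uniformly for $j\ge1$ and
$a\ge2$. Then $Z_f(s)$ converges for all $s>N-1$ and every
primitive~$f$.
\end{proposition}

\begin{proof}
Let $p\le T^2$ and $Q=p^e$. If $\pi$ is a power of a prime $\ell$ and
$\ord_\pi(Q)=j$, then $\pi>j$ and $\ell\mid\Phi_j(Q)$. The hypothesis
with $\delta=\e/4$ gives
\[
  \sum_{\ord_\pi(Q)=j}\pi^{-\e}
  \ll j^{-\e/2}\sum_{\ell\mid\Phi_j(Q)}\ell^{-\e/2}
  \ll j^{-\e/4}(\log T)^{1-\e/2}.
\]
By Rankin's trick and Lemma~\ref{lem:thin}(a), it follows that
$\#\Hcal(Q,d)\ll T^{2\e}$. Now use~\eqref{eq:master} and
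Lemma~\ref{lem:dyadic}.
\end{proof}

\begin{question}[\textbf{Polynomials Without Torsion Zeros}]
Does $Z_f(N-1)$ diverge for every $f$ that is not a monomial? The
Lang--Weil estimate supplies enough points. The difficulty is to show
that they generate enough distinct groups.
\end{question}

\begin{question}[\textbf{Behavior at the Critical Exponent}]
Is it true that $Z_f(N-1+\e;A)=O_{f,A}(1/\e)$ as $\e\to0$? The proof
of Theorem~\ref{thm:lower}(a) shows that no smaller order is possible
in general.
\end{question}

\end{document}
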